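\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\tp}{{}^t\!}
\newcommand{\db}{\bar\partial}
\newcommand{\dtot}{d_{\mathrm{tot}}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wdg}{{\textstyle\bigwedge}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
We give a short proof of Zharkov's theorem that the theta cocycle of a complex
torus with an indefinite principal polarization spans the cohomology of the
theta line bundle and is modular. Cohomology classes are compared by
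integrating them over a negative subspace, and the passage from the definite
case to an arbitrary index takes one Gaussian integral.
\end{abstract}

\title{Indefinite theta cocycles and Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a complex symmetric $n\times n$ matrix $\Omega$ put
$$
\Theta_K(Z,\Omega)=e^{\pi i\,\tp K\Omega K+2\pi i\,\tp KZ},
\qquad K\in\Z^n,\quad Z\in\C^n .
$$
When $\IM\Omega>0$, the sum of these exponentials is Riemann's theta function,
a section of a line bundle $L$ on $X=\C^n/(\Z^n\oplus\Omega\Z^n)$. When
$\IM\Omega$ is non-degenerate with $k>0$ negative eigenvalues, the sum makes no
sense, and the cohomology of $L$ moves to degree $k$. The traditional
description of $H^k(X,L)$ is by harmonic forms, whose coefficients are theta
functions for an auxiliary complex structure; see Matsushima \cite{Ma} and the
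books \cite{Ke}, \cite{BL}. For the relation with the Heisenberg group see
\cite{Sa}, \cite{Po}.

Zharkov \cite{Zh} found a holomorphic description. The sum of the $\Theta_K$
over a positive sublattice of rank $n-k$ defines a $k$-cocycle $c$ of the period
lattice with values in entire functions. He proved that $c$ spans the cohomology
of $L$ \cite[Theorem 3.2]{Zh} and, as his main result, that its class is
invariant under the theta group $\Gamma_{1,2}$ \cite[Theorem 4.4]{Zh}. The
proof of invariance constructs coboundaries. It compares Koszul resolutions for
five types of change of basis, joins two positive sublattices by a chain of
elementary moves, and treats $\Omega\mapsto-\Omega^{-1}$ by a chain of $k$
contour integrals linked by Poincar\'e residues. We know of no later proof.

Here we evaluate the classes instead. Integration over a maximal negative
subspace of $\IM\Omega$ gives an isomorphism $\Tr:H^k(X,L)\to\C$, and
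$\Tr[c]=\pm1$ whichever positive sublattice is used. The same class is therefore
represented by a Gaussian form of integral $\pm1$. A modular transformation
carries this form to another Gaussian form, whose integral is given by a
determinant. None of the three constructions above is needed. We also see that
the eighth root of unity in the transformation law is the classical one for
every $k$, up to the sign inherent in the choice of a square root.

In section 2 we compute the cohomology and the class of $c$. In section 3 we
prove modularity. Section 4 deals with the heat equation and with non-principal
polarizations.

The tools are old. Lemma \ref{fourier} is the Weil--Brezin transform \cite{We},
\cite{Br}. Lemma \ref{osc} is Witten's computation at a critical point
\cite{Wi}, and its generator is the Gaussian Thom form \cite{MQ}. Lemma
\ref{zigzag} is a \v Cech--de Rham argument as in \cite{BT}. Formula
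\eqref{gauss} is a version of the description of harmonic forms mentioned above.
What we add is the use of $\Tr$ to match these forms with Zharkov's cocycles and
to compute their modular transforms. We assume neither the index theorem for
complex tori nor the classical transformation formula. Besides standard
homological algebra and Fourier analysis, we quote only the Dolbeault lemma on
$\C^n$ and the usual generators of $\Gamma_{1,2}$.

\begin{notations}
Vectors are columns, $\tp A$ is the transpose of $A$, and $S[y]=\tp ySy$. For a
$k\times n$ matrix $U$, the exterior product of the $k$ entries of $U\,dy$ is
written $\wdg(U\,dy)$. A Schwartz form is a differential form with coefficients
in the Schwartz space. Empty products and determinants equal $1$.
\end{notations}

\section{Theta cocycles}

Fix a symmetric $\Omega$ such that $Y=\IM\Omega$ is non-degenerate with $k$
negative eigenvalues, $0\le k\le n$. We use the real coordinates $x,y\in\R^n$
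given by $Z=x+\Omega y$. Let $F=F_\Omega$ be the space of entire functions on
$\C^n$, and $\cA^q=\cA^q_\Omega$ the space of smooth $(0,q)$-forms. The group
$\Lambda=\Z^n\oplus\Z^n$ acts on both by
\begin{equation}\label{action}
((M,N)\cdot f)(Z)=\Theta_N(Z,\Omega)\,f(Z+M+\Omega N).
\end{equation}
In particular $(M,N)\cdot\Theta_K=\Theta_{K+N}$. The invariant forms make up the
Dolbeault complex $(\cA^\bullet)^\Lambda$ of $L$.

\subsection{Koszul and Dolbeault complexes}
Let $M_1,\dots,M_n$ and $N_1,\dots,N_n$ be bases of the first and second
summands of $\Lambda$. We call the resulting basis of $\Lambda$ {\it adapted}
if $Y$ is positive definite on $\Gamma_+=\Z N_{k+1}+\dots+\Z N_n$. Adapted bases
exist because rational subspaces are dense in the Grassmannian. They include the
split bases of \cite{Zh}.

The cohomology of a $\Lambda$-module is computed by tensoring it with the
exterior algebra on symbols $u_1,\dots,u_n,v_1,\dots,v_n$ and using the Koszul
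differential
$$
\delta=\sum_j u_j(N_j-1)+\sum_j v_j(M_j-1).
$$
For an adapted basis, the {\it theta cocycle} is
\begin{equation}\label{cocycle}
c=u_1\cdots u_k\sum_{K\in\Gamma_+}\Theta_K .
\end{equation}
The series is an entire function fixed by all $M_j$ and by $N_{k+1},\dots,N_n$,
so indeed $\delta c=0$.

The complex $(\cA^\bullet,\db)$ is a resolution of $F$ by the Dolbeault lemma,
and $H^p(\Lambda,\cA^q)=0$ for $p>0$ by a partition of unity. Hence there is a
canonical isomorphism
\begin{equation}\label{compare}
H^q(\Lambda,F)\cong H^q\bigl((\cA^\bullet)^\Lambda\bigr)=H^q(X,L),
\end{equation}
which does not depend on a basis of $\Lambda$. In any basis, a Koszul cocycle
and a closed invariant form correspond under \eqref{compare} when they differ by
a coboundary for $\dtot=\delta+\db$. Here the $u_j$ and $v_j$ anticommute with
$1$-forms.

\subsection{Computation of the cohomology}
Let $\cW^\bullet$ be the de Rham complex of those forms $\eta$ on $\R^n$ for
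which $e^{-\pi Y[y]}\eta$, or equivalently $e^{\pi i\Omega[y]}\eta$, is a
Schwartz form. The entries of $\db y=\frac i2Y^{-1}d\bar Z$ are a basis of the
constant $(0,1)$-forms on $\C^n$. We view a form on $\R^n$ as an element of
$\cA^\bullet$ by substituting $\db y$ for $dy$. This turns $d$ into $\db$.

\begin{lemma}\label{fourier}
The map $P\eta=\sum_{K\in\Z^n}\Theta_K(Z,\Omega)\,\eta(y+K)$ is an isomorphism
of complexes $\cW^\bullet\to(\cA^\bullet)^\Lambda$.
\end{lemma}

\begin{proof}
With $\phi=e^{\pi i\Omega[y]}\eta$ the definition reads
\begin{equation}\label{zak}
e^{\pi i\Omega[y]}P\eta=\sum_K e^{2\pi i\,\tp Kx}\phi(y+K).
\end{equation}
It suffices to prove bijectivity for functions. A smooth function $f$ is
invariant if and only if $\psi=e^{\pi i\Omega[y]}f$ satisfies
$\psi(x+M,y+N)=e^{-2\pi i\,\tp Nx}\psi(x,y)$. This says that $\psi$ is periodic
in $x$ and that its $K$-th Fourier coefficient is $\phi(y+K)$, where $\phi$ is
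the zeroth one. Such a Fourier series is smooth exactly when every derivative of
$\phi(y+K)$ decreases rapidly in $K$, uniformly for $y\in[0,1]^n$, that is, when
$\phi$ is a Schwartz function. Finally, $Pd=\db P$ because the $\Theta_K$ are
holomorphic.
\end{proof}

Let $V\subset\R^n$ be an oriented $k$-dimensional subspace on which $Y$ is
negative definite. Choose linear coordinates $t_1,\dots,t_n$ on $\R^n$ with
$$
2Y[y]=-t_1^2-\dots-t_k^2+t_{k+1}^2+\dots+t_n^2,
$$
such that $V=\{t_{k+1}=\dots=t_n=0\}$, oriented by $t_1,\dots,t_k$. Put
\begin{equation}\label{gamma}
\gamma=e^{-\pi(t_1^2+\dots+t_k^2)}\,dt_1\wedge\dots\wedge dt_k .
\end{equation}

\begin{lemma}\label{osc}
We have $H^q(\cW^\bullet)=0$ for $q\ne k$. Integration over $V$ is an
isomorphism $H^k(\cW^\bullet)\to\C$, and it sends $[\gamma]$ to $1$.
\end{lemma}

\begin{proof}
Let $\epsilon_j=-1$ for $j\le k$ and $\epsilon_j=1$ for $j>k$. Multiplication by
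$e^{-\pi Y[y]}$ identifies $\cW^\bullet$ with the complex of Schwartz forms with
differential $d_Y=\sum_j dt_j\wedge(\partial_j+\pi\epsilon_jt_j)$. Let $d_Y^*$
be its formal adjoint for the metric $\sum dt_j^2$. On the coefficient of
$dt_I$, the operator $\Box=d_Yd_Y^*+d_Y^*d_Y$ acts as
$$
\sum_j(-\partial_j^2+\pi^2t_j^2-\pi)
+2\pi\,\#\bigl(I\,\triangle\,\{1,\dots,k\}\bigr),
$$
where $\triangle$ is the symmetric difference. The first sum has eigenvalue
$2\pi(m_1+\dots+m_n)$ on the Hermite function of index $m\in\Z_{\ge0}^n$.
Expansion in Hermite functions identifies the Schwartz space with the space of
rapidly decreasing sequences \cite[Appendix to V.3]{RS}. So the complex is the
direct sum of $\ker\Box$ and $\operatorname{im}\Box$, and $\Box$ is invertible
on the second summand. That summand is acyclic, since $\Box$ is homotopic to
zero on it. The kernel is spanned by
$e^{-\pi|t|^2/2}dt_1\wedge\dots\wedge dt_k=e^{-\pi Y[y]}\gamma$.

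Elements of $\cW^\bullet$ restrict to Schwartz forms on $V$, because $Y$ is
negative there. Thus $\int_V$ is defined and vanishes on exact forms, and
$\int_V\gamma=1$.
\end{proof}

By \eqref{compare} and the two lemmas, we obtain an isomorphism
$$
\Tr:H^k(\Lambda,F)\longrightarrow\C,\qquad \Tr[P\eta]=\int_V\eta .
$$

\subsection{The class of the theta cocycle}
Fix an adapted basis, and let $s_1,\dots,s_n$ be the linear forms on $\R^n$ dual
to $N_1,\dots,N_n$. Choose a smooth function $\chi$ on $\R$ equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
$$
\beta=d\chi(s_1)\wedge\dots\wedge d\chi(s_k).
$$
This closed form has bounded derivatives of all orders. Its support lies within
a bounded distance of the positive subspace $\Gamma_+\otimes\R$. Hence
$\beta\in\cW^k$.

\begin{lemma}\label{zigzag}
Under \eqref{compare} we have $[c]=[P\beta]$.
\end{lemma}

\begin{proof}
For $K\in\Z^n$ and $1\le j\le k$ put
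\begin{gather*}
a_j=\db\chi(s_j(y+K)),\qquad b_j=\mathbf 1_{s_j(K)=0}\;u_j,\\
h_j=\mathbf 1_{s_j(K)<0}-\chi(s_j(y+K)),
\end{gather*}
and consider the cochains
$$
f_j=\sum_{K\in\Z^n}\Theta_K\;a_1\cdots a_{j-1}\,h_j\,b_{j+1}\cdots b_k .
$$
For $y$ in a compact set only finitely many cosets of $\Gamma_+$ contribute, so
$f_j$ is well defined and smooth.

The element $N_l$ acts on such a series by the substitution
$(K,y)\mapsto(K-N_l,y+N_l)$ in the coefficient of $\Theta_K$. Thus $f_j$ is
fixed by $N_l$ for $l<j$ and for $l>k$, as well as by all $M_l$. For $j<l\le k$
it already contains the factor $u_l$. So only $u_j(N_j-1)+\db$ contributes to
$\dtot f_j$, and this operator sends $h_j$ to $b_j-a_j$. Hence
$$
(-1)^{j-1}\dtot f_j
=\sum_K\Theta_K\;a_1\cdots a_{j-1}(b_j-a_j)\,b_{j+1}\cdots b_k .
$$
The sum over $j$ telescopes to
$\sum_K\Theta_K(b_1\cdots b_k-a_1\cdots a_k)=c-P\beta$.
\end{proof}

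Since $V$ meets $\Gamma_+\otimes\R$ only in $0$, the forms $s_1,\dots,s_k$ are
coordinates on $V$. In this way every adapted basis orients $V$.

\begin{thm}\label{index}
We have $H^q(\Lambda,F)=0$ for $q\ne k$, and $H^k(\Lambda,F)$ is one-dimensional.
For every adapted basis $\Tr[c]=\pm1$, so $[c]$ is a generator. Two adapted
bases give equal classes if they orient $V$ in the same way, and opposite
classes otherwise.
\end{thm}

\begin{proof}
Combine the three lemmas with the fact that $\int_V\beta=(-1)^k$ when $V$ is
oriented by $s_1,\dots,s_k$.
\end{proof}

\section{Modular transformations}

The theta group $\Gamma_{1,2}$ consists of the matrices
$g=\mat ABCD\in Sp(2n,\Z)$ for which $\tp AC$ and $\tp BD$ have even diagonals.
Let $g\in\Gamma_{1,2}$, and let $\Omega'$ be a symmetric matrix such that
$$
J=C\Omega'+D\ \text{ is invertible},\qquad
\Omega=g\Omega'=(A\Omega'+B)J^{-1}.
$$
Thus $\Omega'$ is the matrix $\Omega^g$ of \cite{Zh}, whenever the latter is
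defined. Objects attached to $\Omega'$ will carry a prime. For symmetric
$\sigma$ with $C\sigma+D$ invertible, the symplectic relations give
\begin{equation}\label{diff}
\tp J\,(g\sigma-\Omega)\,(C\sigma+D)=\sigma-\Omega' .
\end{equation}
Taking $\sigma=\overline{\Omega'}$ we get $\tp JY\bar J=Y'$, so $Y'$ is
non-degenerate with $k$ negative eigenvalues too.

\subsection{The action on cocycles}
Put $Z'=\tp JZ$ and define an isomorphism of complexes
$T_g:\cA^\bullet_{\Omega'}\to\cA^\bullet_\Omega$ by pulling back and
multiplying:
$$
(T_g\alpha)(Z)=e^{\pi i\,\tp ZCZ'}\alpha(Z').
$$

\begin{lemma}\label{change}
Write $Z'=x'+\Omega'y'$. Then
\begin{gather}
x=Ax'-By',\qquad y=Dy'-Cx',\label{subst}\\
\db y=J\,\db y',\qquad
e^{\pi i\,\tp yZ}\,(T_g\alpha)(Z)=e^{\pi i\,\tp y'Z'}\alpha(Z').\label{gauge}
\end{gather}
The map $T_g$ intertwines the two actions \eqref{action}, if the lattices are
identified by \eqref{subst}.
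\end{lemma}

\begin{proof}
From $Z'=\tp Jx+\tp(A\Omega'+B)y$ we read off $x'=\tp Dx+\tp By$ and
$y'=\tp Cx+\tp Ay$. Inverting gives \eqref{subst}. Hence $y=Jy'-CZ'$. Applying
$\db$ to this equation, and multiplying it by $\tp Z$, we get the two formulas
\eqref{gauge}.

In terms of $\tilde f=e^{\pi i\,\tp yZ}f$, the action \eqref{action} of $(M,N)$
is
$$
\tilde f(x,y)\longmapsto
(-1)^{\tp MN}e^{\pi i(\tp Nx-\tp My)}\tilde f(x+M,y+N).
$$
The substitution \eqref{subst} preserves $\tp Nx-\tp My$ because $g$ is
symplectic. It preserves the parity of $\tp MN$ because $g\in\Gamma_{1,2}$.
\end{proof}

By \eqref{subst} and \eqref{gauge} we also have $T_{gh}=T_gT_h$ whenever the
right side is defined. The lemma shows that $T_g$ acts on both sides of
\eqref{compare}, compatibly with that isomorphism.

Let $c'$ be the theta cocycle of a basis adapted to $\Omega'$. Its modular
transform in the sense of \cite[Lemma 4.1 and Proposition 4.2]{Zh} is
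\begin{equation}\label{cg}
c^g=\zeta(g)\,(\det J)^{1/2}\;T_gc',
\end{equation}
where $\zeta(g)$ is an eighth root of unity, which we specify in Lemma
\ref{classical}. It is a cocycle with values in $F_\Omega$, in the Koszul
complex of the basis transported by \eqref{subst}.

\subsection{Gaussian forms}
For symmetric $\tau$ with $\IM\tau>0$, write Riemann's theta function in real
coordinates as
$$
\vartheta_\tau(x,y)=e^{\pi i\,\tp xy}\sum_{K\in\Z^n}
e^{2\pi i\,\tp Kx+\pi i\tau[y+K]} .
$$
For any complex $k\times n$ matrix $U$, the form
$\eta=e^{\pi i(\tau-\Omega)[y]}\wdg(U\,dy)$ lies in $\cW^k$, and \eqref{zak}
says that
\begin{equation}\label{gauss}
e^{\pi i\,\tp yZ}\,P\eta=\vartheta_\tau(x,y)\,\wdg(U\,\db y).
\end{equation}
We recall the classical transformation formula together with its proof.

\begin{lemma}\label{classical}
For each $g\in\Gamma_{1,2}$ there is an eighth root of unity $\zeta(g)$ with the
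following property. If $\IM\tau>0$ and the variables are related by
\eqref{subst}, then
$\vartheta_{g\tau}(x,y)=\mu\,\vartheta_\tau(x',y')$ for a constant $\mu$ with
$\mu^2=\zeta(g)^2\det(C\tau+D)$.
\end{lemma}

\begin{proof}
The assertion is stable under products and inverses, since $C\tau+D$ is a factor
of automorphy. By \cite[Ch.~II, Appendix to \S5]{Mu}, the group $\Gamma_{1,2}$ is
generated by the matrices $\mat A00{\tp A^{-1}}$ with $A\in GL(n,\Z)$, the
matrices $\mat 1B01$ with $B$ symmetric and of even diagonal, and
$\mat 0{-1}10$. For the first kind, replacing $K$ by $\tp A^{-1}K$ gives
$\mu=1$. For the second, the $K$-th term is multiplied by $e^{\pi iB[K]}=1$, so
again $\mu=1$. For the last, Poisson summation gives
$\vartheta_{-\tau^{-1}}(y',-x')=\det(\tau/i)^{1/2}\vartheta_\tau(x',y')$.
\end{proof}

\subsection{Invariance of the class}
We can now prove the main theorem.

\begin{thm}\label{main}
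Let $g\in\Gamma_{1,2}$ and $\Omega=g\Omega'$, and let $c$, $c'$ be the theta
cocycles of any bases adapted to $\Omega$, $\Omega'$. Then, for exactly one of
the two values of the square root in \eqref{cg},
$$
[c^g]=[c]\quad\text{in }H^k(\Lambda,F_\Omega).
$$
\end{thm}

\begin{proof}
Let $\gamma'$ be the form \eqref{gamma} for $\Omega'$. By Lemma \ref{osc} and
Theorem \ref{index} we have $[c']=\pm[P'\gamma']$ and $\Tr[c]=\pm1$. As $\Tr$ is
injective, it is enough to show that
\begin{equation}\label{goal}
\bigl(\Tr[T_gP'\gamma']\bigr)^2=\frac1{\zeta(g)^2\det J}.
\end{equation}

Let $R$ be the real $k\times n$ matrix whose rows are the linear forms
$t'_1,\dots,t'_k$, and put $\tau'=\Omega'+i\,\tp RR$. Then
$$
\gamma'=e^{\pi i(\tau'-\Omega')[y']}\wdg(R\,dy'),\qquad
(\IM\tau')[y']=\tfrac12|t'|^2 .
$$
So $\tau'$ and $\tau=g\tau'$ have positive definite imaginary parts. Put
$$
U=RJ^{-1},\qquad \eta=e^{\pi i(\tau-\Omega)[y]}\wdg(U\,dy).
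$$
By \eqref{gauge}, \eqref{gauss} and Lemma \ref{classical},
$$
e^{\pi i\,\tp yZ}\,T_gP'\gamma'
=\vartheta_{\tau'}(x',y')\,\wdg(R\,\db y')
=\mu^{-1}\vartheta_\tau(x,y)\,\wdg(U\,\db y).
$$
In other words,
\begin{equation}\label{image}
T_gP'\gamma'=\mu^{-1}P\eta,\qquad \mu^2=\zeta(g)^2\det(C\tau'+D).
\end{equation}

It remains to integrate $\eta$ over $V$. Consider the $k\times k$ matrix
$G=1+iUC\,\tp R$. Since $C\tau'+D=(1+iC\,\tp RU)J$, we have
$$
U(C\tau'+D)=GR,\qquad \det(C\tau'+D)=\det G\,\det J,
$$
the second by the identity $\det(1+ST)=\det(1+TS)$. In particular $G$ is
invertible, and \eqref{diff} gives
$$
\tau-\Omega=i\,\tp U R\,(C\tau'+D)^{-1}=i\,\tp UG^{-1}U .
$$
Choose an oriented basis of $V$, and let $U_V$ be the $k\times k$ matrix of
$U|_V$ in this basis. The symmetric matrix $Q=\tp U_VG^{-1}U_V$ represents
$-i(\tau-\Omega)|_V$. Its real part $(\IM\tau-Y)|_V$ is positive definite.
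Therefore $\det Q\ne0$ and
$$
\Bigl(\int_V\eta\Bigr)^2
=\Bigl(\det U_V\int_{\R^k}e^{-\pi Q[w]}\,dw\Bigr)^2
=\frac{(\det U_V)^2}{\det Q}=\det G=\frac{\det(C\tau'+D)}{\det J}.
$$
Together with \eqref{image} this is \eqref{goal}.
\end{proof}

\begin{remark}
The choice of sign cannot be avoided: for $k>0$, replacing $N_1$ by $-N_1$
changes $[c]$ to $-[c]$ by Theorem \ref{index}. In \cite{Zh} orientation signs
are absorbed in the root of unity. The choices made in Theorem \ref{main} are
consistent with one another. Indeed, the proof gives
$$
\zeta(g)(\det J)^{1/2}=\frac{\Tr[c]}{\Tr'[c']}\cdot\frac{\mu}{\int_V\eta}.
$$
This formula remains valid when $\Omega'$ moves slightly while $R$, $V$, $V'$
and the bases stay fixed, so the selected branch is holomorphic in $\Omega'$.
Since $T_{gh}=T_gT_h$ and $[c]\ne0$, the selected factors also multiply under
composition. Thus the maps $\zeta(g)(\det J)^{1/2}T_g$ compose according to the
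group law and carry theta class to theta class. This is the triviality of the
modular action stated in \cite[Theorem 4.4]{Zh}.
\end{remark}

\section{The heat equation and characteristics}

For a symmetric matrix $E$, let $\partial_E$ be the derivative with respect to
$\Omega$ in the direction $E$. The connection considered in \cite{Zh} is induced
by the heat operators
$$
\partial_E-\frac1{4\pi i}\sum_{p,q}E_{pq}
\frac{\partial^2}{\partial Z_p\,\partial Z_q}.
$$
As observed there, they annihilate every $\Theta_K$. An adapted basis remains
adapted for nearby $\Omega$, and the series \eqref{cocycle} converges locally
uniformly in $(Z,\Omega)$. Hence they annihilate $c$, and the class $[c]=[c^g]$
is horizontal.

Finally, take a polarization of type $\Delta$, a diagonal matrix with positive
integer diagonal entries. Then $M$ in \eqref{action} ranges over $\Delta\Z^n$,
and the Fourier series in Lemma \ref{fourier} is indexed by $\Delta^{-1}\Z^n$.
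Invariance links two Fourier coefficients only when their indices are congruent
modulo $\Z^n$. So the Dolbeault complex is the direct sum of $\det\Delta$ copies
of $\cW^\bullet$, embedded by
$$
P_r\eta=\sum_{K\in r+\Z^n}\Theta_K\,\eta(y+K),\qquad r\in\Delta^{-1}\Z^n/\Z^n .
$$
In the proof of Lemma \ref{zigzag}, replace $\Theta_K$ by $\Theta_{K+r}$ and
$y+K$ by $y+K+r$. It then shows that the cocycle
$$
c[r]=u_1\cdots u_k\sum_{K\in\Gamma_+}\Theta_{K+r}
$$
has the class of $P_r\beta$. By Lemma \ref{osc}, the cohomology is again
concentrated in degree $k$. The classes of the $c[r]$ depend only on $r$ modulo
$\Z^n$ and form a horizontal basis of it.

\end{document}
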